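\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\K}{{\bf K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1}: #2.\par}

\newenvironment{Pf}{\medskip \noindent {\bf Proof: }}{$\diamondsuit$ \medskip}

\begin{document}

\begin{center}
\Large{Heisenberg actions on compact Lorentz manifolds:\\ smooth metrics and arbitrary codimension}
\end{center}
\begin{center}
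Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\small{We classify isometric actions of Heisenberg groups on compact Lorentz manifolds. The metric is only assumed smooth, and the codimension is arbitrary; Melnick had treated real-analytic actions of codimension one. We also show that the center acts as a linear flow on a torus, with algebraic frequencies. For the Heisenberg group of dimension $2n+1$, this flow is periodic on manifolds of dimension at most $4n+2$, and the bound is sharp. This answers a question of Zeghib.}
\end{quotation}

\section{Introduction}

The Lie algebras of Killing fields of compact Lorentz manifolds are known.

\begin{thm}[Adams and Stuck \cite{AS}; Zeghib \cite{Ze1}, \cite{Ze2}]
The Killing fields of a compact connected Lorentz manifold form a direct sum $\mathfrak{k} \oplus \R^k \oplus \mathfrak{s}$, where $\mathfrak{k}$ is compact semisimple and $\mathfrak{s}$ is zero, $\mathfrak{sl}_2(\R)$, an oscillator algebra, or a Heisenberg algebra.
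\end{thm}

When $\mathfrak{s}$ is $\mathfrak{sl}_2(\R)$ or an oscillator algebra, its orbits are Lorentz submanifolds. The manifold is then covered by a warped or twisted product of the group with a Riemannian manifold (Gromov \cite{Gr}; Zeghib \cite{Ze1}; see also G\"unther \cite{Gu}). Heisenberg orbits are degenerate, and this case is the least understood.

The closest earlier work is Melnick's \cite{Me1}. She classified the universal covers of real-analytic actions of the $(2n+1)$-dimensional Heisenberg group $H_n$ on manifolds of dimension $2n+2$, in terms of paths in $\mathrm{Aut}(H_n)$. In higher codimension she proved that almost every orbit map on the universal cover is proper, provided the action is analytic and the center acts through a circle. Her later survey \cite{Me2} records that the geometry of Heisenberg actions has not been completely described. We remove both the analyticity and the restriction on the codimension.

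{\bf Statement of Results.} Write the Lie algebra of $H = H_n$ as $\fh = \fp \oplus \R Z$, with $[X,Y] = \omega(X,Y)Z$ for $X,Y \in \fp$.

The models are built from Riemannian data. Take a simply connected manifold $F$ with a vector field $Z$, and a path $m_t$ of Riemannian metrics for which $Z$ is a unit Killing field. Put $\zeta_t = m_t(Z,\cdot)$ and $q_t = m_t - \zeta_t^2$. Take also a path $\varphi_t$ of linear maps from $\fp$ into two-step nilpotent algebras $\fn_t$ of Killing fields of $m_t$. The pair $(m_t,\varphi_t)$ is \emph{metric-defining} if it satisfies a bracket relation and two pointwise conditions, stated in \S 3.1. It is \emph{algebraic} if $\fn_t$ can be taken independent of $t$. Given an invariant positive function $f$, set on $\R \times F$
\begin{equation}\label{model}
g = f \, (2\, dt\, \zeta_t + q_t), \qquad X^* = \varphi_t X - \zeta_t(\varphi_t X)\, Z \quad (X \in \fp).
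\end{equation}

{\bf Theorem \ref{classification}} \emph{The smooth, locally faithful, isometric actions of $H_n$ on compact connected Lorentz manifolds are, up to equivariant isometry, exactly the quotients of the models (\ref{model}) by compatible groups. If the metric is real-analytic, or if the leaves of $Z^\perp$ are not compact, the path can be taken algebraic.}

In particular, $Z$ is parallel for the invariant metric $g/f$. Proposition \ref{equivalence} describes how two presentations of one action are related, and Example 2 shows that some smooth actions have no algebraic presentation. In codimension one the theorem gives Melnick's classification without analyticity, and it determines the compact manifolds as well as their universal covers (Corollary \ref{codimone}). In higher codimension the data include an arbitrary invariant Riemannian metric on a complementary distribution. As in the splitting theorems of Gromov and Zeghib, we do not enumerate these metrics or the discrete groups.

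Zeghib asked whether the center of $H_n$ always acts through a circle (\cite{Ze2} 4.3; see \cite{Me1} \S 4.1). The answer depends on the dimension.

{\bf Theorem \ref{center}} \emph{The closure in $\mathrm{Isom}(M)$ of the center of $H_n$ is a torus, say of dimension $r$. The ratios of the $r$ frequencies of $Z$ generate a number field, and its degree $d$ satisfies}
$$\dim M \geq 2nd + r + 1.$$
\emph{Every tuple of rationally independent real algebraic frequencies occurs, with equality. In particular, the center acts through a circle if $\dim M \leq 4n+2$, while $H_n$ acts faithfully on some compact Lorentz manifold of each dimension $\geq 4n+3$.}

The proofs study the growth of the cocycle that measures how far $H$ is from preserving a Riemannian metric. Several ingredients come from earlier work. The notion of a metric-defining path and the transverse lightlike field extend those of \cite{Me1}. Lemma \ref{foliation} is essentially in \cite{AS}, \cite{Ze1} and \cite{Ze3}. Producing Killing fields from unbounded derivatives is the idea of Gromov's centralizer theorem \cite{Gr}, and Proposition \ref{bounded} adapts the commutator argument of Zassenhaus. Precompactness of a parallel lightlike flow was proved by Mehidi and Zeghib \cite{MZ} when the orthogonal leaves are compact and in one further case, and in \cite{HKMZ} for locally homogeneous plane waves. We do not use these results.

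\section{Definitions}

Manifolds are smooth and without boundary. An \emph{$H$-action} is a smooth, isometric, locally faithful action of $H$ on a compact connected Lorentz manifold $(M,g)$. The group acts on the right, and we identify an element of $\fh$ with its vector field, so that $(e^X)^*Y = Y + [X,Y]$. Fix a Euclidean norm on $\fp$. We write $\|\cdot\|$ for supremum norms, and $C$ for constants that may change from line to line.

We use four standard facts.

({\bf F1}) The isometry group of a connected pseudo-Riemannian manifold is a Lie group acting freely and properly on the frame bundle \cite{Ko}.

({\bf F2}) Let a smooth, co-oriented, codimension-one foliation of a compact connected manifold have no holonomy. Then either all leaves are dense, or they are the fibers of a fibration over $S^1$ (Sacksteder \cite{Sa}; see \cite{CC}, Chapter 9).

({\bf F3}) Let $R$ be the curvature tensor. On $TM \oplus \mathfrak{so}(TM)$ consider the connection
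$$\cD_u(v,A) = (\nabla_u v - Au, \ \nabla_u A - R(u,v)).$$
Its parallel sections are the $1$-jets $(K,\nabla K)$ of Killing fields. A pair $(v,A)$ is a \emph{generator} if $\nabla_v \nabla^j R = A \cdot \nabla^j R$ for all $j \geq 0$. The curvature of $\cD$ annihilates generators, and if $\xi$ is a smooth field of generators, then so is $\cD_u \xi$. On a simply connected real-analytic manifold, every generator is the jet of a global Killing field. (See Nomizu \cite{No}; the proofs do not depend on the signature.)

({\bf F4}) Consider a family of linear forms on a finite-dimensional space, each depending smoothly on a parameter. The dimension of their common kernel is upper semicontinuous. If it is constant, the kernels form a smooth bundle.

\section{Construction of $H$-actions}

\subsection{Metric-defining paths}

Let $F$, $Z$, $m_t$, $\zeta_t$, $q_t$ be as in the introduction, and let $\varphi_t$, $t \in \R$, be a smooth path of linear maps from $\fp$ to vector fields on $F$. Put $\mu_X = \zeta_t(\varphi_t X)$. A dot denotes $\partial/\partial t$, and $d\mu_X$ is the differential along $F$. The pair $(m_t,\varphi_t)$ is a \emph{metric-defining path} if for all $t$ and all $X,Y \in \fp$:

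\begin{itemize}
\item[({\bf P1})] $Z$, $\varphi_t(\fp)$ and $\dot\varphi_t(\fp)$ lie in a Lie algebra $\fn_t$ of Killing fields of $m_t$ with $[\fn_t,Z] = 0$ and $[\fn_t,\fn_t] = \R Z$, and $[\varphi_t X, \varphi_t Y] = -\omega(X,Y)Z$;
\item[({\bf P2})] $\dot\zeta_t(\varphi_t X) = 0$;
\item[({\bf P3})] $q_t(\dot\varphi_t X, \cdot) = d\mu_X$.
\end{itemize}

The last condition is solved by linear algebra. Define $Q_t$ by $[\dot\varphi_t Y, \varphi_t X] = Q_t(X,Y)Z$. This form is symmetric, as one sees by differentiating the bracket relation. Since $\fn_t$ preserves $\zeta_t$,
$$d\mu_X(\varphi_t Y) = \omega(X,Y), \qquad d\mu_X(\dot\varphi_t Y) = Q_t(X,Y).$$
So ({\bf P3}) says that $Q_t$ is positive definite, that $q_t$ restricts to $Q_t$ on $\dot\varphi_t(\fp)$, and that $\dot\varphi_t(\fp)$ is orthogonal to $\bigcap_X \ker d\mu_X$. On this last distribution, taken modulo $Z$, any $\fn_t$-invariant metric may be used.

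The function $f > 0$ in (\ref{model}) is required to be \emph{invariant}: $Z$ and $\varphi_t(\fp)$ annihilate $f(t,\cdot)$. A group $\Gamma$ is \emph{compatible} if it acts freely, properly discontinuously and cocompactly on $\R \times F$ by maps $(t,y) \mapsto (t + t_\gamma, \gamma y)$ which preserve $Z$ and $f$ and satisfy
$$\gamma_* m_t = m_{t+t_\gamma}, \qquad \gamma_* \varphi_t X - \varphi_{t+t_\gamma} X \in \R Z.$$

\begin{propn}\label{construction}
For such data, (\ref{model}) defines an $H$-action on the compact Lorentz manifold $\Gamma \backslash (\R \times F)$.
\end{propn}

\begin{Pf}
We have $Z\mu_X = 0$ and $(\varphi_t Y)\mu_X = \omega(X,Y)$. Hence $[Z,X^*] = 0$ and $[X^*,Y^*] = \omega(X,Y)Z$. A time-dependent vector field $U$ on $F$, regarded as a field on $\R \times F$, is Killing for $2\,dt\,\zeta_t + q_t$ exactly when
\begin{equation}\label{killing}
\cL_U q_t = 0, \qquad \cL_U \zeta_t + q_t(\dot U, \cdot) = 0, \qquad \zeta_t(\dot U) = 0.
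\end{equation}
These equations hold for $U = Z$. For $U = X^*$, the first holds because $\varphi_t X$ and all multiples of $Z$ preserve $q_t$. The second is ({\bf P3}), since $\cL_{X^*}\zeta_t = -d\mu_X$. The third is ({\bf P2}). All these fields preserve $f$ and are $\Gamma$-invariant, so they integrate to an $H$-action on the compact quotient.
\end{Pf}

\subsection{Equivalence}

\begin{propn}\label{equivalence}
Suppose two sets of data, one of them written with primes, give the same $H$-action. Then $f'/f$ is constant on the leaves of $Z^\perp$, and $f'\,dt' = f\,dt$. Along the leaves, $d\mu'_X = d\mu_X$, and $\zeta' - \zeta$ is $H$-invariant and vanishes on $\fh$.
\end{propn}

\begin{Pf}
The first statement follows from $g(Z,\cdot) = f\,dt = f'\,dt'$. The leafwise form $d\mu_X$ is closed and constant on the fields of $\fh$, so it is $H$-invariant. The form $v = \zeta' - \zeta$ vanishes on $\fh$ and satisfies
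$$(e^{sX})^* v = v + s\,(d\mu_X - d\mu'_X).$$
Now $H$ preserves the norm that $g$ induces on leafwise forms vanishing on $Z$, and $M$ is compact. So the coefficient of $s$ is zero.
\end{Pf}

Conversely, every such change of $f$ and $\zeta$ on $M$ gives another presentation, by step {\bf 2} of the proof of Theorem \ref{classification}.

\subsection{Examples}

Let $N$ be a simply connected two-step nilpotent group, with a central element $Z$ in its Lie algebra and a left-invariant form $\zeta$ with $\zeta(Z) = 1$. If $\mathrm{ad}\,U$ has image in $\R Z$, the right-invariant field $U^R$ agrees modulo $Z$ with the left-invariant field $U$, and $d(\zeta(U^R)) = \zeta([U,\cdot])$. Fix a complex structure $J$ on $\fp$ such that $\omega(X,JY)$ is an inner product.

\medskip
{\bf Example 1.} Number fields.

Let $z_1 = 1, z_2, \ldots, z_r$ be real algebraic numbers, linearly independent over $\Q$. Let $\K \subset \R$ be the field they generate, of degree $d$. Let $\omega$ denote also the standard symplectic form on $\K^{2n}$. Put $\fa = \K^{2n} \otimes_{\Q} \R$, and define a two-step nilpotent bracket on $\fa \oplus \R^r$ by
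$$[u,v] = \big(\mathrm{Tr}_{\K/\Q}(z_j\, \omega(u,v))\big)_{1 \leq j \leq r}.$$
The inclusion $\K \subset \R$ splits off a summand, $\fa = \fp \oplus \fa'$. We have $[\fp,\fa'] = 0$, and $[X,Y] = \omega(X,Y)Z$ on $\fp$, where $Z = (z_1,\ldots,z_r)$. Choose a lattice $\Lambda \subset \K^{2n}$ with $[\Lambda,\Lambda] \subset 2\Z^r$. Then $\Gamma_0 = \exp(\Lambda \oplus \Z^r)$ is a lattice in the corresponding group $N$.

Let $F = N$, and let $m_t$ be a fixed left-invariant metric with $|Z| = 1$, which is $\omega(X,JY)$ on $\fp$ and makes $\fp$ orthogonal to $\fa' \oplus \R^r$. Let $\varphi_t X = (e^{tJ}X)^R$ and $f = 1$. Conditions ({\bf P1})--({\bf P3}) hold, and $2\pi\Z \times \Gamma_0$ is compatible. We obtain an $H$-action on $S^1 \times \Gamma_0 \backslash N$, of dimension $2nd + r + 1$. The closure of the center is the torus $\R^r/\Z^r$, and the frequencies of $Z$ are the $z_j$. For $r \geq 2$ the action is faithful.

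\medskip
{\bf Example 2.} A smooth action with no algebraic presentation.

Take $n = 1$ and $N = H_2$. Write the Lie algebra of $N$ as $\fp \oplus \fp' \oplus \R Z$, where the two symplectic planes are orthogonal for the extended form $\omega$. Let $\Gamma_0$ be the standard lattice, so that $\Gamma_0 \backslash N$ is a circle bundle over a product of two $2$-tori. Let $\zeta$ be left-invariant and vanish on $\fp \oplus \fp'$.

Choose a $2\pi$-periodic path of symplectic embeddings $U_t : \fp \to \fp \oplus \fp'$ which is $C^1$-close to $e^{tJ}$, equals $e^{tJ}$ for $|t| \leq 1$, and has $U_\pi(\fp) \neq \fp$. Put $\varphi_t X = (U_t X)^R$. The forms $Q_t$ are positive definite, so there is a periodic path of left-invariant $q_t$ satisfying ({\bf P3}). For $|t| \leq 1$, $q_t$ is a product metric on the two tori. Modify the second factor for $|t| < 1$, and periodically, so that it has no nonzero Killing field at $t = 0$. The path remains metric-defining. Take $f = 1$ and $\Gamma = 2\pi\Z \times \Gamma_0$.

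Suppose this action had an algebraic presentation, with leafwise form $\zeta'$. Choose $X$ with $U_\pi X \notin \fp$. By Proposition \ref{equivalence}, the fixed algebra contains a vector field $K$ on $\R \times N$ which equals $\varphi_\pi X$ on the leaf $t = \pi$. This field preserves $q_t$ and $\zeta'$ on every leaf, and $\gamma^*K - K = a(\gamma)Z$ for $\gamma \in \Gamma_0$, with $a(\gamma)$ constant. Evaluating at $t = \pi$ gives $a(\gamma) = \omega(U_\pi X, \log\gamma)$.

At $t = 0$, the field $K$ induces a Killing field of the product of tori. So $K = Y^R + \phi Z$ with $Y \in \fp$ and $\phi$ a function. As $\zeta' - \zeta$ is $H$-invariant, $Y^R$ preserves $\zeta'$ on this leaf, and so $\phi$ is constant. Thus $a(\gamma) = \omega(Y, \log\gamma)$ for all $\gamma$, which forces $U_\pi X = Y \in \fp$, a contradiction.

\section{Classification of $H$-actions}

Fix an $H$-action on $(M,g)$, and let $\Gamma = \pi_1(M)$. In Section 4.1 we make $Z$ parallel by a conformal change. In Section 4.2 we show that the center is precompact and find leafwise parallel forms $\theta_X$. Sections 4.3 and 4.4 construct a leafwise form $\zeta$ with $\cL_X \zeta = -\theta_X$, first for compact leaves and then for dense leaves or analytic metrics. The main theorems follow in Sections 4.5 and 4.6.

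\subsection{The center is conformally parallel}

\begin{lmm}\label{foliation}
The field $Z$ vanishes nowhere, and $g(Z,\fh) = 0$. The form $\alpha = g(Z,\cdot)$ satisfies $\alpha \wedge d\alpha = 0$.
\end{lmm}

\begin{Pf}
Write $X^\flat = g(X,\cdot)$, and let $b(X,Y)$ be either of the functions $g(X,Y)$ and $g(dX^\flat, dY^\flat)$. If $[U,X] = Z$, then $b(X,X) \circ e^{sU} = b(X+sZ, X+sZ)$. This is a bounded polynomial in $s$, so $b(X,Z) = b(Z,Z) = 0$. In particular $g(Z,\fh) = 0$.

At a zero of $Z$, the Hessian of $g(Z,Z) = 0$ shows that $\nabla Z$ has totally isotropic image. Its rank is then at most one, and it is even, so $\nabla Z = 0$ at that point. This would give $Z \equiv 0$.

Finally, $\iota_Z d\alpha = 0$. Hence $g(d\alpha,d\alpha)$ is the squared norm of the form induced by $d\alpha$ on the Euclidean space $Z^\perp/\R Z$, and this form vanishes.
\end{Pf}

Let $\cF = \ker\alpha$ and $E = \cF/\R Z$. The group $H$ preserves each leaf of $\cF$ and acts isometrically on the Euclidean bundle $E$. We regard $E^*$ as the subbundle of $\cF^*$ annihilating $Z$. Write $d\alpha = \beta \wedge \alpha$. Then $\beta$ is an $H$-invariant section of $E^*$ with $\beta(\fh) = 0$, and $\nabla_A Z = \frac12 \beta(A) Z$ for $A \in \cF$. So the leaves are totally geodesic, and $\nabla$ induces a leafwise metric connection on $E^*$.

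A \emph{splitting} is a smooth section $\zeta$ of $\cF^*$ with $\zeta(Z) = 1$. It is the restriction of $g(W,\cdot)$ for a unique lightlike field $W$ with $\alpha(W) = 1$. Fix a splitting, and define sections of $E^*$ by
$$c_h = h^*\zeta - \zeta, \qquad \mbox{so that} \quad c_{hh'} = c_h + h^* c_{h'}.$$
The norm $\|c_h\|$ is subadditive, and $e^{sZ}$ is a commutator of two elements of size $|s|^{1/2}$. Therefore
\begin{equation}\label{growth}
\|c_{e^X}\| \leq C|X| \quad (X \in \fp), \qquad \|c_{e^{sZ}}\| \leq C|s|^{1/2}.
\end{equation}
From $(e^X)^*Y = Y + [X,Y]$ we get
\begin{equation}\label{onorbits}
c_{e^X}(Y) = -\omega(X,Y) + \zeta(Y) \circ e^X - \zeta(Y).
\end{equation}
The cocycle controls the derivative of $h$. For $A \in \ker\zeta$,
\begin{equation}\label{derivative}
h_*A = A' + c_h(A)Z, \qquad h_*W = W + A'' - \tfrac12 |A''|^2 Z,
\end{equation}
where $A', A'' \in \ker\zeta$, $|A'| = |A|$, and $A''$ is dual to $c_{h^{-1}}$.

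Define a second $H$-invariant leafwise connection on $E^*$ by
$$D\eta = \nabla\eta + \tfrac12 \big(\beta \otimes \eta + \eta \otimes \beta - \langle \beta,\eta \rangle\, g|_{\cF}\big).$$
A $D$-parallel section $\eta$ is a closed form on its leaf and satisfies $d|\eta|^2 = -|\eta|^2\beta$.

\begin{lmm}\label{leafform}
Let $X \in \fp$ be nonzero. On each leaf $F$ there is a $D$-parallel section $\eta$ with $\eta(Y) = \omega(X,Y)$ for all $Y \in \fp$. The function $f_F = |\eta|^{-2}$ satisfies $d\log f_F = \beta$, and it lies between two positive constants independent of $F$.
\end{lmm}

\begin{Pf}
Let $S = \nabla\zeta$ along the leaves, and let $u = \cL_Z\zeta$. Then $S(\cdot,Z) = -\frac12\beta$ and $S(Z,\cdot) = u - \frac12\beta$. Since $\nabla c_h = h^*S - S$, formula (\ref{derivative}) gives
$$\nabla c_h = -\tfrac12(\beta \otimes c_h + c_h \otimes \beta) + c_h \otimes h^*u + O(1),$$
uniformly in $h$. So the sections $-c_{e^{sX}}/s$, $s \geq 1$, are bounded together with their leafwise derivatives. Along some sequence $s \to \infty$ they converge locally uniformly on $F$ to a section $\eta$. By (\ref{onorbits}), $\eta(Y) = \omega(X,Y)$. This and (\ref{growth}) give uniform lower and upper bounds on $|\eta|$.

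Replace $\zeta$ by its average $L^{-1}\int_0^L (e^{sZ})^*\zeta\,ds$. This changes $c_h$ by a bounded amount, so it does not change $\eta$. It changes $u$ to $c_{e^{LZ}}/L$, whose norm is at most $CL^{-1/2}$. Integrate the formula for $\nabla c_h$ along paths in $F$, pass to the limit in $s$, and then let $L \to \infty$. We find that $\eta$ is smooth and
$$\nabla\eta = -\tfrac12(\beta \otimes \eta + \eta \otimes \beta).$$
Thus $\eta$ is closed, and $d|\eta|^2 = -|\eta|^2\beta - \langle\beta,\eta\rangle\,\eta$. Being closed and constant on the fields of $\fh$, the form $\eta$ is $H$-invariant. So $0 = Y|\eta|^2 = -\langle\beta,\eta\rangle\,\omega(X,Y)$ for all $Y \in \fp$. Hence $\langle\beta,\eta\rangle = 0$, and the lemma follows.
\end{Pf}

\begin{lmm}\label{parallel}
Let $\eta$ be a $D$-parallel section on a leaf or on its universal cover. Let $K$ be a vector field there which preserves $Z$ and $D$ and has bounded image in $E$. Then $\eta(K)$ is constant and $\cL_K\eta = 0$. In particular, $\eta$ is $H$-invariant.
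\end{lmm}

\begin{Pf}
The norm of a parallel section is a constant multiple of $f_F^{-1/2}$. So the function $\eta(K)$ is bounded. Its differential $\cL_K\eta$ is parallel. If it were nonzero, its norm would be bounded above and below, and $\eta(K)$ would grow linearly along the complete flow of the dual vector field in $\ker\zeta$.
\end{Pf}

\begin{thm}\label{conformal}
The leaves of $\cF$ are either all dense or the fibers of a fibration over $S^1$. There is a smooth $H$-invariant function $f > 0$ such that $Z$ is parallel for $g/f$. If $g$ is analytic and the leaves are compact, $f$ can be taken analytic.
\end{thm}

\begin{Pf}
Measured with $\alpha$, the derivative of the holonomy along a leafwise path is the exponential of the integral of $\beta$. By Lemma \ref{leafform}, all these derivatives lie between two positive constants. A nontrivial holonomy germ, or its inverse, would map some interval with a fixed endpoint properly into itself. The iterates of the remaining subinterval would be disjoint, so their lengths would tend to zero. Hence there is no holonomy, and ({\bf F2}) gives the first statement.

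It suffices to find a smooth $f > 0$ with $\alpha/f$ closed, that is, with $d\log f = \beta$ along the leaves. Such an $f$ is $H$-invariant because $\beta(\fh) = 0$. The field $Z$ is then Killing for $g/f$ and has closed dual form, so it is parallel.

If the leaves are compact, take for $\alpha/f$ the pullback of a volume form on the circle, analytic if $g$ is.

Suppose the leaves are dense. Let $\mathcal{P}_p \subset E^*_p$ be the subspace fixed by $D$-transport around all leafwise loops at $p$. As $\cF$ has no holonomy, each such loop extends to a smooth family of leafwise loops based at the nearby points. As in ({\bf F4}), $\dim\mathcal{P}_p$ is upper semicontinuous. It is constant on the dense leaves, so it is constant, and $\mathcal{P}$ is a smooth subbundle.

Fix $X \neq 0$ in $\fp$, and let $f$ be the squared norm of the functional $\eta \mapsto \eta(X)$ on $\mathcal{P}$. This function is smooth, and it is positive by Lemma \ref{leafform}. On a leaf $F$, choose parallel sections $\eta_i$ such that the $f_F^{1/2}\eta_i$ form an orthonormal frame of $\mathcal{P}$. Then $f = f_F \sum \eta_i(X)^2$, and the sum is constant by Lemma \ref{parallel}.
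\end{Pf}

\emph{Until the end of Section 4.4 we replace $g$ by $g/f$.} Thus $\nabla Z = 0$, $\beta = 0$ and $D = \nabla$. The connection on $E^*$ is now defined in all directions. We have $\alpha = dt$ for a function $t$ on $\wM$, with $t \circ \gamma = t + t_\gamma$ for $\gamma \in \Gamma$. The flow of $W$ identifies $\wM$ with $\R \times \widetilde{F}$, where $\widetilde{F}$ is simply connected. The leaves of $M$ are quotients of $\widetilde{F}$ by $\Gamma_0 = \{\gamma : t_\gamma = 0\}$, and they are dense exactly when the $t_\gamma$ are dense in $\R$.

\subsection{Precompactness of the center}

\begin{lmm}\label{holder}
The sections $c_h/(1 + \|c_h\|)$, $h \in H$, form an equicontinuous family on $M$.
\end{lmm}

\begin{Pf}
Fix an auxiliary Riemannian metric. For a path $\sigma$ from $p$ to $p'$, let $P_\sigma$ be parallel transport, and put $\Delta(\sigma) = |P_\sigma\zeta_p - \zeta_{p'}|$. Transport on $E^*$ is isometric, so $\Delta(\sigma) \leq C\,\mathrm{length}(\sigma)$. Since $h$ preserves the connection,
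$$|c_h(p') - P_\sigma c_h(p)| \leq \Delta(\sigma) + \Delta(\sigma h).$$
Let $\sigma$ have unit speed and length $\epsilon \leq 1$, and put $n_h = 1 + \|c_h\|$. It suffices to show that $\Delta(\sigma h) \leq C\epsilon^{1/2} n_h$.

Write $\sigma(r)h = \sigma_1(r)\,e^{s(r)Z}$, where $s(0) = 0$ and $\sigma_1$ is orthogonal to $W$. This means
$$\dot s = g(W, h'_*\dot\sigma), \qquad \dot\sigma_1 = h'_*\dot\sigma - \dot s Z, \qquad \mbox{with } h' = he^{-s(r)Z}.$$
By (\ref{growth}), $n_{h'} \leq C(n_h + |s|^{1/2})$. By (\ref{derivative}), $|\dot s| \leq Cn_{h'}^2$ and $|\dot\sigma_1| \leq Cn_{h'}$. Gronwall's inequality shows that $s$ exists on $[0,\epsilon]$, with $|s| \leq C\epsilon n_h^2$. It follows that $\sigma_1$ has length at most $C\epsilon n_h$.

Because $Z$ is parallel, transport along $\sigma h$ is transport along $\sigma_1$ followed by the derivative of $e^{s(\epsilon)Z}$. So
$$\Delta(\sigma h) \leq \Delta(\sigma_1) + \|c_{e^{s(\epsilon)Z}}\| \leq C\epsilon n_h + C\epsilon^{1/2} n_h. \quad$$
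\end{Pf}

\begin{thm}\label{torus}
The closure $T$ of $\{e^{sZ}\}$ in the isometry group is a torus, and its orbits are tangent to $\cF$.
\end{thm}

\begin{Pf}
Write $c_s$ for $c_{e^{sZ}}$. By (\ref{derivative}) and ({\bf F1}), the first statement will follow if $\|c_s\|$ is bounded. Suppose it is not. By Lemma \ref{holder}, some sequence $c_{s_k}/\|c_{s_k}\|$, with $\|c_{s_k}\| \to \infty$, converges uniformly to a section $v \neq 0$. The identity
$$(e^{rZ})^*c_s - c_s = (e^{sZ})^*c_r - c_r$$
shows that $v$ is $Z$-invariant. Then $s \mapsto \langle c_s, v\rangle_{L^2}$ is additive. It is $O(|s|^{1/2})$, so it vanishes. Hence $\langle v,v\rangle_{L^2} = 0$, a contradiction.

The torus $T$ commutes with $H$ and preserves $Z$ and $f$. Let $\ft$ be its Lie algebra, and let $U \in \ft$. The function $\alpha(U)$ is constant, since $\alpha$ is closed and $T$-invariant. If it were nonzero, $g(U,\cdot)/\alpha(U)$ would give an $H$-invariant splitting, contrary to (\ref{onorbits}).
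\end{Pf}

From now on $\zeta$ is $T$-invariant. Then $c_h$ is $T$-invariant and depends only on $h$ modulo the center. The leafwise derivative $S = \nabla\zeta$ is now a section of $E^* \otimes E^*$, so that
\begin{equation}\label{leafbound}
\nabla c_h = h^*S - S \quad \mbox{is bounded along the leaves, uniformly in } h.
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(M,E^*)$ onto the $H$-invariant sections, and put $\theta_X = -\Pi c_{e^X}$ for $X \in \fp$. By the cocycle identity, $\theta_X$ is linear in $X$ and independent of $\zeta$.

\begin{propn}\label{theta}
The sections $\theta_X$ are continuous and leafwise parallel, with $\theta_X(Y) = \omega(X,Y)$ and $\theta_X(\ft) = 0$. Moreover, $\|c_{e^X} + \theta_X\| = o(|X|)$ as $|X| \to \infty$.
\end{propn}

\begin{Pf}
Let $|X_k| \to \infty$ and $X_k/|X_k| \to X$. By Lemma \ref{holder}, a subsequence of $c_{e^{X_k}}/|X_k|$ converges uniformly to some $v$. By (\ref{leafbound}), $v$ is leafwise parallel, and so it is $H$-invariant by Lemma \ref{parallel}. Thus $v = \Pi v = -\theta_X$. This proves the regularity and the estimate. The values of $\theta_X$ come from (\ref{onorbits}) and from $c_h(U) = \zeta(U) \circ h - \zeta(U)$ for $U \in \ft$.
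\end{Pf}

In particular, $\fp$ injects into each fiber of $E$, so the action is locally free. Call a splitting \emph{adapted} if $\cL_Z\zeta = 0$ and $\cL_X\zeta = -\theta_X$ for all $X \in \fp$.

\subsection{Compact leaves}

\begin{propn}\label{compactleaves}
If the leaves are compact, there is an adapted splitting.
\end{propn}

\begin{Pf}
Give each leaf the $T$-invariant Riemannian metric $g|_{\cF} + \zeta^2$. Its volume form is $H$-invariant, and so are the norms it induces on $E^*$ and $E^* \otimes E^*$.

Let $\eta$ be a harmonic $1$-form on a leaf. It is $T$-invariant, so $\eta(Z)$ is constant. For $\omega(X,Y) = 1$ we have $\eta(Z) = X\eta(Y) - Y\eta(X)$, which has integral zero. Thus $\eta$ is a section of $E^*$. For $h \in H$, the form $h^*\eta$ is cohomologous to $\eta$ and has the same $L^2$ norm, so $h^*\eta = \eta$.

Let $\Pi_0$ be the orthogonal projection onto harmonic forms, and consider on each leaf the operator
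$$\mathcal{A} = \nabla^*\nabla + \Pi_0$$
on sections of $E^*$. It is elliptic, self-adjoint and nonnegative. An element of its kernel is parallel and exact, so it has a zero and vanishes identically. Hence $\mathcal{A}$ is invertible. The first Betti number of the leaves is constant, so $\Pi_0$ and $\mathcal{A}^{-1}$ depend smoothly on the leaf.

All these operators commute with $T$. The operator $\nabla$ maps $T$-invariant sections of $E^*$ to $T$-invariant sections of $E^* \otimes E^*$, and the inner products on these two spaces are $H$-invariant. So on these spaces $\nabla^*$ and $\mathcal{A}$ commute with $H$.

Put $\zeta' = \zeta - \mathcal{A}^{-1}\nabla^*S$, a smooth $T$-invariant splitting. By (\ref{leafbound}),
$$h^*\zeta' - \zeta' = c_h - \mathcal{A}^{-1}\nabla^*\nabla c_h = \mathcal{A}^{-1}\Pi_0 c_h.$$
This section is $H$-invariant, so it equals its image under $\Pi$. For $h = e^X$ that image is $-\theta_X$.
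\end{Pf}

\subsection{Dense leaves and analytic metrics}

In this section the leaves are dense or the metric is analytic. Let $x_X$ be the leafwise primitive of $\theta_X$ on $\wM = \R \times \widetilde{F}$ which vanishes on a fixed line $\R \times \{y_0\}$. Let
$$A_X(u) = \theta_X(u)\,Z - \alpha(u)\,\theta_X^\sharp,$$
where $\theta_X$ is extended arbitrarily to $TM$ and $\sharp$ denotes the dual vector. This section of $\mathfrak{so}(TM)$ does not depend on the extension.

\begin{propn}\label{fields}
The sections $\theta_X$ are smooth. For each $t$ there is a Killing field $K^t_X$ on $\wM$ whose $1$-jet along the leaf $\{t\} \times \widetilde{F}$ is $(x_X Z, A_X)$. The fields $Z$ and $X + K^t_X$, for $X \in \fp$ and $t \in \R$, span a Lie algebra $\fn$ of complete Killing fields. It is tangent to the leaves, commutes with $\fh$, and satisfies $[\fn,\fn] \subset \R Z$. Finally,
\begin{equation}\label{equivariance}
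\gamma_* K^t_X - K^{t+t_\gamma}_X \in \R Z \qquad (\gamma \in \Gamma).
\end{equation}
\end{propn}

\begin{Pf}

\step{1}{generators}
Fix $p \in M$. The isometries of $T_pM$ that fix $Z$ and act trivially on $E_p$ form a unipotent group. It acts simply transitively by translations on the splittings at $p$, which identifies it with the vector group $E_p^*$. Under this identification $\exp A_X$ corresponds to $\pm\theta_X$.

Let $\tau$ be a continuous $H$-invariant tensor. Its components in frames adapted to $\zeta + c_h$ at $p$ are its components in frames adapted to $\zeta$ at $ph$, so they are bounded in $h$. Orbits of unipotent groups are closed \cite{Ro}. Therefore $c_h(p)$ stays within bounded distance of the stabilizer of $\tau_p$, which is a linear subspace of $E_p^*$. By Proposition \ref{theta}, $\theta_X$ lies in this subspace, so $A_X \cdot \tau = 0$.

Apply this to $\tau = \nabla^jR$. As $\nabla_Z\nabla^jR = 0$, the pair $(x_XZ,A_X)$ is a generator at every point. It is $\cD$-parallel along the leaves, because $\theta_X$ is parallel and $R(\cdot,Z) = 0$.

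\step{2}{Killing fields}
In the analytic case, ({\bf F3}) gives $K^t_X$. Suppose the leaves are dense. Let $\mathfrak{k}_t$ be the space of $\cD$-parallel sections over $\{t\} \times \widetilde{F}$ whose values are all generators. Evaluation at $(t,y_0)$ identifies $\mathfrak{k}_t$ with the pairs whose transports along all paths in $\widetilde{F}$ are generators. Indeed, transport of such a pair is independent of the path, since the curvature annihilates generators and $\widetilde{F}$ is simply connected.

By ({\bf F4}), $\dim\mathfrak{k}_t$ is upper semicontinuous. It is invariant under the dense group of translations $t_\gamma$, so it is constant. The $\mathfrak{k}_t$ thus form a smooth subbundle. Let $\xi$ be a smooth section with $\xi|_t \in \mathfrak{k}_t$ for all $t$. Then $\cD_W\xi$ consists of generators. It is leafwise parallel, since the curvature annihilates $\xi$ and $W$ preserves $\cF$. So the subbundle is $\cD$-invariant and flat, and its elements extend to Killing fields on $\wM$.

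\step{3}{smoothness}
Comparing jets gives (\ref{equivariance}). The map $t \mapsto K^t_X$ is continuous, with values in the finite-dimensional space of Killing fields. Suppose the leaves are dense. By (\ref{equivariance}), the coordinates of this map modulo $\R Z$ span a finite-dimensional space of continuous functions which is invariant under a dense set of translations. Such a space consists of smooth functions. As $A_X = \nabla K^t_X$ on the leaf $t$, the section $\theta_X$ is smooth. If the leaves are compact, smoothness follows from Proposition \ref{compactleaves}.

\step{4}{brackets}
Comparing jets along the leaf $t$ gives $[Z,K^t_X] = 0$ and $[Y,K^t_X] = \omega(X,Y)Z$. So $X + K^t_X$ commutes with $\fh$. Also $K^t_X$ preserves $\alpha$, so $\alpha(K^t_X)$ is constant, and hence zero.

Write a point of the leaf $t'$ as $\gamma p$, with $p$ in a fixed compact subset of $\wM$. Then $t_\gamma$ is bounded, and (\ref{equivariance}) shows that $K^t_X$ has bounded image in $E$ along that leaf. By Lemma \ref{parallel}, on that leaf $K^t_X$ preserves $\theta_Y$ and $\theta_Y(K^t_X)$ is constant. So $[K^t_X,K^{t'}_Y]$ has the jet of a constant multiple of $Z$. Hence $[\fn,\fn] \subset \R Z$.

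For $K \in \fn$, the field $K - \zeta(K)Z$ is bounded on each leaf and commutes with $Z$. It is complete, and therefore so is $K$.
\end{Pf}

\begin{propn}\label{bounded}
Each $H$-orbit is relatively compact in its leaf, for the manifold topology of the leaf.
\end{propn}

\begin{Pf}
We may assume that the leaves are dense.

\step{1}{returns}
The torus $T$ acts freely on the bundle of orthonormal frames of $E$, since an element fixing a frame has unipotent derivative and lies in a compact group. Let $B$ be a component of the quotient. It is a compact manifold on which the vector group $\fp$ acts. The form $dt$ and the leafwise forms $\theta_Y$ descend to $B$. It suffices to prove the proposition for $\fp$-orbits in $B$.

The metric and the connection of $E$ give the leaves of $B$ a $\fp$-invariant Riemannian metric. The horizontal lift of $W$ descends to a field on $B$, again called $W$, with flow $w^r$. Extend the metric by making $W$ a unit normal. By (\ref{derivative}) and Proposition \ref{theta},
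\begin{equation}\label{shear}
|e^X_*W - W| \leq C|X|, \qquad \theta_X(e^X_*W - W) = |\theta_X|^2 + o(|X|^2).
\end{equation}

Fix a small $\delta > 0$. Consider maps $\phi = \gamma \circ e^X$ of the universal cover $\widetilde{B}$, where $\gamma$ is a deck transformation. Such a map shifts $t$ by a constant $t_\phi$. Call $\phi$ a \emph{return at $b$} if $\phi(b)$ is at leafwise distance less than $\delta$ from $w^{t_\phi}(b)$. We may always take $b$ in a fixed compact subset of $\widetilde{B}$.

\step{2}{comparison of two returns}
We claim that there are constants $\ell \geq 1$ and $\kappa$ with the following property. Let $\phi_1,\phi_2$ be returns at $b$, with vectors $X_1,X_2$ and shifts $t_1,t_2$. Suppose that
$$|X_2| \geq \ell, \qquad |t_1|(1+|X_2|) \leq \delta, \qquad |t_2|(1+|X_1|) \leq \delta.$$
Then
\begin{equation}\label{compare}
|t_1|\,|X_2| \leq \kappa\,|t_2|\,(1+|X_1|).
\end{equation}

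The $\phi_i$ are isometric along the leaves. By (\ref{shear}), both $\phi_1\phi_2(b)$ and $\phi_2\phi_1(b)$ lie within $C\delta$ of $b$. They differ by a deck transformation, which is trivial if $\delta$ was chosen small. So $\phi_1$ and $\phi_2$ commute.

Let $x : \widetilde{B} \to \fp^*$ be a smooth leafwise primitive of $Y \mapsto \theta_Y$. Then $x \circ \phi_i - x = \psi_i(t - t(b))$ for some functions $\psi_i$ of one variable. Commutation gives
$$\psi_1(t_2) - \psi_1(0) = \psi_2(t_1) - \psi_2(0).$$
For $|r|(1+|X_i|) \leq \delta$, the points $w^r(b)$ and $\phi_i w^r(b)$ stay in a fixed compact set, on which $Wx$ is bounded. Hence $\psi_i'(r) = \theta(e^{X_i}_*W - W) + O(1)$. By (\ref{shear}), $|\psi_1'| \leq C(1+|X_1|)$. Also $\psi_2'(X_2) \geq |X_2|^2/C$ if $\ell$ is large. The claim follows.

\step{3}{a long return with no shift}
For large $\rho$, the ball of radius $\rho/2$ in $\fp$ contains at least $\rho^2/C$ points at mutual distance $\geq \ell$. Here we use $\dim\fp \geq 2$. For small $\epsilon$, the manifold $B$ is covered by $C/\epsilon$ flow boxes of height $\epsilon$ and leafwise diameter at most $\delta/4$. So for $\epsilon = C_1\rho^{-2}$, with $C_1$ large, two of these points $X',X''$ move the image of $b$ into the same box.

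Apply $e^{-X'}$ to a short path in that box joining the two images. By (\ref{shear}), its leafwise length grows by only $O(\rho\epsilon)$. We obtain a return at $b$, with vector $X = X'' - X'$, such that
$$\ell \leq |X| \leq \rho, \qquad |t_\phi| \leq C_1\rho^{-2}.$$

Choose $a > 1$ with $a^2 > 2\kappa$, and take such a return for $\rho = a^k$, with vector $X_k$ and shift $t_k$. For large $k$, step {\bf 2} applies to consecutive returns. So $\lambda_k = |t_k|/|X_k|$ satisfies $\lambda_k \leq 2\kappa\lambda_{k+1}$. As $\lambda_k \leq C_1 a^{-2k}$, it follows that $\lambda_k = 0$ for large $k$.

\step{4}{conclusion}
There is thus a return $\phi_2$ at $b$ with $t_2 = 0$ and $|X_2| \geq \ell$. It is also a return at all points near $b$. By (\ref{compare}), every return at such a point with $|t_1|(1+|X_2|) \leq \delta$ has $t_1 = 0$. So a small flow box around the image of $b$ meets each $\fp$-orbit in at most one plaque. Finitely many such boxes cover $B$.
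\end{Pf}

\begin{propn}\label{invariant}
There is an adapted splitting whose lift to $\wM$ is $\fn$-invariant.
\end{propn}

\begin{Pf}

\step{1}{$c'_X = c_{e^X} + \theta_X$ is bounded in $X$ at each point $p$}
Suppose $|c'_{X_k}(p)| \to \infty$. By (\ref{leafbound}), a subsequence of $c'_{X_k}/|c'_{X_k}(p)|$ converges locally uniformly on the leaf of $p$ to a parallel section $v$ of norm one. It is $H$-invariant by Lemma \ref{parallel}. By Proposition \ref{bounded} and the amenability of $H$, this leaf carries a compactly supported $H$-invariant probability measure. The integral of $\langle c'_X, v\rangle$ is additive in $X$ and is $o(|X|)$, so it vanishes. Then $|v|^2$ has integral zero, a contradiction.

\step{2}{a proper action}
Let $N$ and $N_t$ be the connected subgroups of $\mathrm{Isom}(\wM)$ generated by $\fn$, and by $Z$ and the fields $X + K^t_X$ for a fixed $t$, respectively. By Proposition \ref{fields}, $\Gamma$ normalizes $N$, and the closure $L_0$ of $\Gamma_0N$ normalizes each $N_t$. Moreover $N = N_{t_1}\cdots N_{t_k}$ for suitable $t_1,\ldots,t_k$.

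On the leaf $t$, the field $X + K^t_X$ equals $X + x_XZ$. Its time-one map keeps each point in its $H$-orbit and pulls $\zeta$ back to $\zeta + c'_X$. By step {\bf 1}, Proposition \ref{bounded} and (\ref{derivative}), the $N_t$-orbit of a frame at a point of this leaf is relatively compact modulo $\Gamma_0$. By ({\bf F1}), $N_t \subset \Gamma_0\Omega_t$ with $\Omega_t \subset L_0$ compact. Now
$$N_{t_1}N_{t_2} \subset \Gamma_0\Omega_{t_1}N_{t_2} = \Gamma_0N_{t_2}\Omega_{t_1} \subset \Gamma_0\Omega_{t_2}\Omega_{t_1}.$$
By induction, $N \subset \Gamma_0\Omega$ with $\Omega$ compact. So the closure $L$ of $\Gamma N$ lies in $\Gamma\Omega$, and therefore acts properly on $\wM$.

\step{3}{averaging}
Splittings are the sections of an affine bundle on which $L$ acts. By properness there is a smooth $L$-invariant splitting $\zeta'$, and it descends to $M$. It is $Z$-invariant. On the leaf $t$ it satisfies $0 = \cL_{X + x_XZ}\,\zeta' = \cL_X\zeta' + \theta_X$.
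\end{Pf}

\subsection{Complete classification}

We return to the original metric $g$, and write $\bar g = g/f$.

\begin{thm}[Classification]\label{classification}
The $H$-actions are, up to equivariant isometry, exactly the quotients of the models (\ref{model}) by compatible groups. If the metric is real-analytic, or if the leaves of $Z^\perp$ are not compact, the path can be taken algebraic.
\end{thm}

\begin{Pf}
One direction is Proposition \ref{construction}. For the other, take an adapted splitting $\zeta$. Use Proposition \ref{invariant} if the leaves are dense or $g$ is analytic, and Proposition \ref{compactleaves} otherwise.

\step{1}{normalization}
For $X,Y \in \fp$ we have $X\zeta(Y) = -\theta_X(Y) + \omega(X,Y) = 0$, so $\zeta(Y)$ is $H$-invariant. Subtract from $\zeta$ the section of $E^*$ which agrees with $\zeta$ on $\fp$ and vanishes on the orthogonal complement of $\fp$ in $E$. This section is $H$-invariant, and it is $\fn$-invariant if $\zeta$ is. So we may assume that $\zeta(\fp) = 0$.

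\step{2}{the path}
Let $W$ be the lightlike field corresponding to $\zeta$ for $\bar g$. It commutes with $Z$ and with $\Gamma$. Its flow gives $\wM = \R \times F$ with $W = \partial/\partial t$. In these coordinates $Z$ is independent of $t$, the group $\Gamma$ acts by product maps, and $\bar g = 2\,dt\,\zeta_t + q_t$. Put $m_t = q_t + \zeta_t^2$. Each $X \in \fp$ becomes a time-dependent field on $F$, and (\ref{killing}) gives
$$q_t(\dot X,\cdot) = \theta_X, \qquad \zeta_t(\dot X) = 0.$$
Let $\mu_X$ be a smooth leafwise primitive of $\theta_X$, linear in $X$, and put $\varphi_tX = X + \mu_XZ$. Then $\zeta_t(\varphi_tX) = \mu_X$, the metric and the action are given by (\ref{model}), and ({\bf P3}) holds. Differentiating $\zeta_t(X) = 0$ gives ({\bf P2}). The function $f$ is invariant, and $\Gamma$ is compatible because it preserves $\theta_X$.

It remains to check ({\bf P1}). The field $\varphi_tX$ preserves $q_t$ and $\zeta_t$, so it is Killing for $m_t$. From $Y\mu_X = \omega(X,Y)$ we get $[\varphi_tX,\varphi_tY] = -\omega(X,Y)Z$.

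The field $\dot\varphi_tX$ commutes with $Z$, and its image in $E$ is parallel, so it preserves $q_t$. Differentiating $\cL_{\varphi_tX}\zeta_t = 0$ gives $\cL_{\dot\varphi_tX}\zeta_t = -\cL_X\dot\zeta$. Here $\dot\zeta = \cL_W\zeta$ is a section of $E^*$ over $M$, so $(e^{sX})^*\dot\zeta$ is bounded in $s$. It is also a polynomial in $s$, because $(e^{sX})^*\zeta = \zeta - s\theta_X$ and the corresponding lightlike field $(e^{sX})^*W$ are. It is therefore constant. Thus $\dot\varphi_tX$ is Killing for $m_t$.

The brackets $[\varphi_tX,\dot\varphi_tY]$ and $[\dot\varphi_tX,\dot\varphi_tY]$ vanish in $E$, since the $\theta_Y$ are $H$-invariant and parallel. They are Killing fields of $m_t$ proportional to $Z$, so they are constant multiples of $Z$. This proves ({\bf P1}).

\step{3}{the algebraic case}
If $\zeta$ comes from Proposition \ref{invariant}, then $\fn$ commutes with $W$. So its elements are time-independent fields on $F$, and they are Killing for every $m_t$. On the leaf $t$, the field $\varphi_tX$ differs from $X + K^t_X$ by a constant multiple of $Z$. Hence $\varphi_t(\fp) \subset \fn$ for all $t$, and we may take $\fn_t = \fn$.
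\end{Pf}

The first corollary removes the hypothesis of analyticity from the classification in \cite{Me1} \S 4.2.

\begin{cor}\label{codimone}
Let $\dim M = 2n+2$. There is a smooth $1$-periodic path $\nu_t$ in $\mathfrak{sp}(\fp)$, with $\omega(X,\nu_tX) > 0$ for $X \neq 0$, such that the following holds. Let $\Phi_t \in Sp(\fp) \subset \mathrm{Aut}(H)$ solve $\dot\Phi_t = \Phi_t\nu_t$ with $\Phi_0 = 1$. Then $\wM = \R \times H$, with action $(t,y)h = (t,y\,\Phi_t(h))$. Up to a constant factor, the metric makes $\partial_t$ and $Z$ lightlike and orthogonal to $\fp$, with
$$g(\partial_t,Z) = 1, \qquad g(X,Y) = \omega(\nu_t^{-1}X,Y).$$
The group $\Gamma$ is generated by the left translations by a lattice $\Gamma_0 \subset H$ and by a map $(t,y) \mapsto (t+1, a\,\Phi_1(y))$, $a \in H$, which normalizes $\Gamma_0$.
\end{cor}

\begin{Pf}
The orbits are open in the leaves, so they are the leaves. By Proposition \ref{bounded} the leaves are compact. The function $f$ is constant on them, so we may take it to be a constant such that the periods of $dt$ form $\Z$.

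The field $\dot X$ lies in $\ker\zeta$, which is spanned by $\fp$. So $\dot X = \nu_tX$, where $\bar g(\nu_tX,Y) = \omega(X,Y)$. The functions $\bar g(X,Y)$ are $H$-invariant, so $\nu_t$ depends only on $t$. Symmetry and positivity of $\bar g$ on $\fp$ give the conditions on $\nu_t$.

The simply connected leaf $F$ is an orbit with discrete stabilizer. So $F = H$, with $\fh$ acting at $t = 0$ by left-invariant fields. At time $t$, the field $X$ is then the left-invariant field $\Phi_tX$. A deck transformation with $t_\gamma = j$ carries $X$ to $\Phi_jX$, so it has the form $y \mapsto a\,\Phi_j(y)$.
\end{Pf}

This path is lattice-compatible in the sense of \cite{Me1}. Indeed, $\Phi_1$ preserves the projection $\Lambda$ of $\Gamma_0$ to $\fp$, and so it preserves the lattice generated by $\exp\Lambda$.

The second corollary extends the higher-codimension result of \cite{Me1} \S 4.1 to smooth metrics and to all orbits.

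\begin{cor}
In any codimension, $\wM$ is equivariantly diffeomorphic to $\Sigma \times_{Z(H)} H$, for a submanifold $\Sigma$ invariant under the center $Z(H)$. If $Z(H)$ acts on $M$ through a circle, the image of $H$ in $\mathrm{Isom}(\wM)$ acts properly.
\end{cor}

\begin{Pf}
The functions $\mu_X$ are $Z$-invariant and satisfy $\mu_X \circ e^Y = \mu_X + \omega(X,Y)$. Take for $\Sigma$ their common zero set. If $e^Y e^{sZ}$ moves a given compact set to meet itself, then $Y$ is bounded. So it remains to see that the image of $Z(H)$ acts properly. When the center acts on $M$ through a circle, this image contains a cocompact group of deck transformations.
\end{Pf}

\subsection{Frequencies of the center}

Let $T$ be the torus of Theorem \ref{torus}, of dimension $r$. The \emph{frequencies} of $Z$ are its coordinates $z_1,\ldots,z_r$ in a basis of the lattice $\ker\exp \subset \ft$. They are linearly independent over $\Q$. Let $d \geq r$ be the degree over $\Q$ of the field generated by their ratios.

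\begin{thm}\label{center}
The degree $d$ is finite, and $\dim M \geq 2nd + r + 1$. Every tuple of rationally independent real algebraic frequencies occurs, with equality. In particular, the center acts through a circle if $\dim M \leq 4n+2$, while $H_n$ acts faithfully on some compact Lorentz manifold of each dimension $\geq 4n+3$.
\end{thm}

\begin{Pf}

\step{1}{an orbit closure}
Choose a point $p$ with trivial stabilizer in $T$. Let $F$ be its leaf, and let $F^\circ \subset F$ be the open set on which $T$ acts freely. The metric on $E$ induces an $H$-invariant distance on $F/T$, which is Riemannian on $F^\circ/T$. The distance to the complement of $F^\circ/T$ is $H$-invariant. By Proposition \ref{bounded}, the closure $O$ of $pH$ in $F$ is therefore a compact subset of $F^\circ$.

The group $\fp$ thus acts isometrically on a component of $F^\circ/T$, with a relatively compact orbit. Its closure in the isometry group is a torus, having $O/T$ as an orbit. So $O/T$ is a torus $\fa/\Lambda$, on which $\fp$ acts by translations, and
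$$\dim\fa \leq \dim M - 1 - r.$$

\step{2}{a rational $2$-form}
Let $\vartheta$ be the connection form of the principal $T$-bundle $O \to O/T$ given by orthogonal projection for $g|_{\cF} + \zeta^2$, with $\zeta$ a $T$-invariant splitting. Modulo $\R Z$, it is the orthogonal projection in $E$ onto $\ft/\R Z$, which is $H$-invariant. Let $e \in \bigwedge^2\fa^* \otimes \ft$ be the average of $d\vartheta$ over $O/T$. It represents the Chern class, so it is rational for the lattices of $\fa$ and $\ft$. Averaging the identities
$$\iota_Xd\vartheta = \cL_X\vartheta - d(\vartheta(X)), \qquad d\vartheta(X,Y) = X\vartheta(Y) - Y\vartheta(X) - \omega(X,Y)Z$$
gives
$$e(\fp,\fa) \subset \R Z, \qquad e(X,Y) = -\omega(X,Y)Z \quad (X,Y \in \fp).$$
In particular $\fp$ embeds in $\fa$.

\step{3}{Galois conjugates}
Complexify, and let $\mathrm{Aut}(\C)$ act by means of the rational structures. For $\sigma \in \mathrm{Aut}(\C)$, the space $\fp_{\C}^\sigma$ has dimension $2n$, the form $e$ is nondegenerate on it, and $e(\fp_{\C}^\sigma,\fa_{\C}) \subset \C Z^\sigma$. If the lines $\C Z^\sigma$ and $\C Z^{\sigma'}$ differ, then $e(\fp_{\C}^\sigma,\fp_{\C}^{\sigma'})$ lies in both, so it is zero.

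Hence the spaces $\fp_{\C}^\sigma$ belonging to distinct lines are linearly independent. The line $\C Z$ therefore has at most $\dim\fa/2n$ conjugates. So the ratios of the frequencies are algebraic, the number of conjugates is $d$, and $2nd \leq \dim\fa$. This proves the inequality.

If the center does not act through a circle, then $d \geq r \geq 2$, and so $\dim M \geq 4n+3$. Example 1 realizes equality for every tuple of frequencies, after rescaling $Z$ and $\omega$ so that $z_1 = 1$. The frequencies $(1,\sqrt2)$ give a faithful action in dimension $4n+3$, and products with flat tori give all higher dimensions.
\end{Pf}

\begin{thebibliography}{HKMZ}

\bibitem[AS]{AS} S. Adams and G. Stuck, The isometry group of a compact Lorentz manifold I, II, \emph{Invent. Math.} 129 (1997), 239--261, 263--287.

\bibitem[CC]{CC} A. Candel and L. Conlon, \emph{Foliations I}, Graduate Studies in Mathematics 23, Amer. Math. Soc., 2000.

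\bibitem[Gr]{Gr} M. Gromov, Rigid transformations groups, in \emph{G\'eom\'etrie diff\'erentielle (Paris, 1986)}, Travaux en Cours 33, Hermann, 1988, 65--139.

\bibitem[G\"u]{Gu} F. G\"unther, Isometry groups of Lorentzian manifolds of finite volume and the local geometry of compact homogeneous Lorentz spaces, arXiv:1106.5539.

\bibitem[HKMZ]{HKMZ} M. Hanounah, I. Kath, L. Mehidi and A. Zeghib, Topology and dynamics of compact plane waves, arXiv:2309.14955.

\bibitem[Ko]{Ko} S. Kobayashi, \emph{Transformation Groups in Differential Geometry}, Springer, 1972.

\bibitem[MZ]{MZ} L. Mehidi and A. Zeghib, On completeness and dynamics of compact Brinkmann spacetimes, arXiv:2205.07243.

\bibitem[Me1]{Me1} K. Melnick, Isometric actions of Heisenberg groups on compact Lorentz manifolds, \emph{Geom. Dedicata} 126 (2007); arXiv:math/0501235.

\bibitem[Me2]{Me2} K. Melnick, Rigidity of transformation groups in differential geometry, arXiv:2009.13937.

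\bibitem[No]{No} K. Nomizu, On local and global existence of Killing vector fields, \emph{Ann. of Math.} 72 (1960), 105--120.

\bibitem[Ro]{Ro} M. Rosenlicht, On quotient varieties and the affine embedding of certain homogeneous spaces, \emph{Trans. Amer. Math. Soc.} 101 (1961), 211--223.

\bibitem[Sa]{Sa} R. Sacksteder, Foliations and pseudogroups, \emph{Amer. J. Math.} 87 (1965), 79--102.

\bibitem[Ze1]{Ze1} A. Zeghib, Sur les espaces-temps homog\`enes, \emph{Geom. Topol. Monogr.} 1 (1998), 551--576.

\bibitem[Ze2]{Ze2} A. Zeghib, The identity component of the isometry group of a compact Lorentz manifold, \emph{Duke Math. J.} 92 (1998), 321--333.

\bibitem[Ze3]{Ze3} A. Zeghib, Isometry groups and geodesic foliations of Lorentz manifolds. Part I, \emph{Geom. Funct. Anal.} 9 (1999), 775--822.

\end{thebibliography}

\end{document}
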